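\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal rates in nested domains]{Optimal rates of convergence for nonconvex state-constraint Hamilton--Jacobi equations in nested domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the state-constraint solution $u_k$ of $u+H(x,Du)=0$ in $B(0,k)$ converges to the solution $u$ in $\R^n$. For coercive, possibly nonconvex Hamiltonians with a given concave modulus of continuity in $p$, we find the largest possible error exactly. In the Lipschitz case it is exponentially small, which improves the bound $\mathcal O(k^{-2})$ of Kim, Tran and Tu and answers their two questions. For a class of Hamiltonians containing $|p|^m+V(x)$, we obtain the rate $e^{-ck^m}$ with the best constant $c$. For $H=K(p)+V(x)$ and $n\ge2$, we compute the optimal exponent for each $K\in \mathrm C^2$ whose regular points form a connected set. An example shows that connectedness cannot be dropped.
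\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H:\R^n\times\R^n\to\R$ be continuous, and write $B_k=B(0,k)$ for $k\in\N$. We consider the viscosity solution $u_k$ of the state-constraint problem
\begin{equation}\label{HJk}
\begin{cases}
u_k(x)+H(x,Du_k(x))\le 0&\text{in }B_k,\\
u_k(x)+H(x,Du_k(x))\ge 0&\text{on }\ol B_k,
\end{cases}\tag{HJ$_k$}
\end{equation}
and the bounded viscosity solution $u$ of
\begin{equation}\label{HJ}
u(x)+H(x,Du(x))=0\qquad\text{in }\R^n.\tag{HJ}
\end{equation}
Under the assumptions below, $u_k$ decreases to $u$ as $k\to\infty$. Our goal is to find the optimal rate of this convergence without assuming that $H$ is convex.

\subsection{Assumptions}
The standing assumptions are the following.
\begin{itemize}
\item[(A1)] $\inf_{\R^n\times\R^n}H>-\infty$ and $\sup_{x\in\R^n}H(x,0)<\infty$.
\item[(A2)] $\inf_{x\in\R^n}H(x,p)\to+\infty$ as $|p|\to\infty$.
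\end{itemize}
They determine the constants
\begin{gather*}
a=-\sup_{x}H(x,0),\qquad M=\sup_xH(x,0)-\inf_{x,p}H(x,p),\\
R_0=\sup\{|p|:H(x,p)\le -a\text{ for some }x\}.
\end{gather*}
If $M=0$, then $u_k\equiv u\equiv a$, so we suppose that $M>0$. Fix any $R>R_0$. Each result uses one of the following conditions on the dependence on $p$.
\begin{itemize}
\item[(A3a)] There is an increasing homeomorphism $\omega$ of $[0,\infty)$ such that
\[
|H(x,p)-H(x,q)|\le\omega(|p-q|)\qquad\text{for }x\in\R^n,\ |p|,|q|\le R.
\]
\item[(A3b)] Condition (A3a) holds with $\omega(r)=Lr$ for some $L>0$.
\item[(A3c)] There are $m>1$ and $L>0$ such that, for each $x$, the function $H(x,\cdot)$ is Lipschitz on $B(0,R)$ and
\[
\left(\frac{|D_pH(x,p)|}{L}\right)^{\frac m{m-1}}\le p\cdot D_pH(x,p)\qquad\text{for a.e. }p\in B(0,R).
\]
\end{itemize}
Condition (A3c) gives $|D_pH|\le L^m|p|^{m-1}$, so it implies (A3b) with another constant. Nothing beyond continuity is required in $x$.

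\subsection{Main results}
State-constraint viscosity solutions were introduced by Soner \cite{Soner}, and the theory for nonconvex Hamiltonians is due to Capuzzo-Dolcetta and Lions \cite{CDL}. The quantitative study of nested domains began with Kim, Tran and Tu \cite{KTT}. For coercive $H$ that is Lipschitz in $(x,p)$ on each set $\R^n\times B(0,r)$, they proved in \cite[Theorem 1.1]{KTT} that
\begin{equation}\label{KTTbound}
0\le u_k(x)-u(x)\le \frac{C(1+|x|^2)}{k^2}.
\end{equation}
They obtained an exponential rate when $H$ is convex or has a particular product form. They asked for the optimal rate in the nonconvex setting \cite[Question 1]{KTT}, and whether the rate is always exponential for $H=K(p)+V(x)$ with $K$ Lipschitz and coercive and $V\in\BUC(\R^n)$ \cite[Question 2]{KTT}.

Later work treats vanishing discount limits and additive eigenvalues on changing domains \cite{Tu,BKT}, vanishing discount limits in noncompact domains by localization \cite{IS,TZ}, and the truncation error of numerical schemes \cite{KJK}. These papers concern convex Hamiltonians, and we know of no improvement of \eqref{KTTbound} in the literature.

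\medskip

Our first result gives the largest possible error for each concave modulus. Let $\Phi:[0,\infty)\to[0,M]$ be the solution of
\begin{equation}\label{Phi}
\Phi'=-\omega^{-1}(\Phi),\qquad\Phi(0)=M.
\end{equation}
Thus $\int_{\Phi(d)}^M ds/\omega^{-1}(s)=d$ as long as $\Phi(d)>0$, and $\Phi(d)\to0$ as $d\to\infty$.

\begin{thm}\label{thm:general}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3a)}.
\begin{itemize}
\item[(i)] For all $k\in\N$ and $x\in\ol B_k$,
\[
0\le u_k(x)-u(x)\le\Phi(k-|x|).
\]
In particular, under {\rm(A3b)},
\begin{equation}\label{exp}
0\le u_k(x)-u(x)\le Me^{-\frac{k-|x|}{L}}.
\end{equation}
\item[(ii)] For every concave $\omega$ and every $M>0$, there is a Hamiltonian with these data for which $u_k(x)-u(x)=\Phi(k-|x|)$ for all $k$ and all $x\in\ol B_k$.
\end{itemize}
\end{thm}

This answers both questions of \cite{KTT}. The optimal rate is exponential, and neither constant in \eqref{exp} can be lowered. For $\omega(r)=Lr^\alpha$ with $0<\alpha<1$, the optimal rate is $k^{-\alpha/(1-\alpha)}$.

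The proof of Theorem \ref{thm:general} is short. It is a stationary form of the cone of dependence argument of Crandall and Lions \cite{CL83}; see also \cite{CL87}. For a given Hamiltonian, however, this argument can be far from sharp. To see why, suppose that $u$ is smooth. A backward characteristic $\gamma$ then satisfies
\[
\dot\gamma=-D_pH(\gamma,Du(\gamma)),\qquad \frac{d}{dt}u(\gamma)=-Du(\gamma)\cdot D_pH(\gamma,Du(\gamma)),
\]
and one expects an error of order $e^{-T}$, where $T$ is its exit time from $B_k$. Since $u$ is bounded, $p\cdot D_pH$ must average to zero along $\gamma$, and this restricts the speed. We make this rigorous by a maximum principle whose weight depends on the unknown. A first consequence is a superexponential rate.

\begin{thm}\label{thm:super}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3c)}. Then, for $k\in\N$ and $x\in\ol B_k$,
\begin{equation}\label{super}
0\le u_k(x)-u(x)\le M\exp\left(-\frac{(k-|x|)^m}{L^mM^{m-1}}\right).
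\end{equation}
The constant in the exponent is optimal. More precisely, let $N:\R^n\to\R$ be positively $1$-homogeneous and positive away from $0$, with Lipschitz constant exactly $L$. Then $H=\frac1mN(p)^m+V(x)$ satisfies {\rm(A3c)}, and for every $M>0$,
\begin{equation}\label{super-sharp}
\lim_{k\to\infty}\frac1{k^m}\log\ \sup_{\substack{V\in\BUC(\R^n)\\ \osc V\le M}}\big(u_k(0)-u(0)\big)=-\frac1{L^mM^{m-1}}.
\end{equation}
\end{thm}

The function $N$ need not be convex, but \eqref{super} also improves the exponential rate of \cite[Theorem 1.4]{KTT} for many convex Hamiltonians. For instance, if $H$ is $\mathrm C^2$ in $p$ with $D_pH(x,0)=0$ and $0\le D^2_pH\le L^2I$, then $D_pH=Sp$ for a symmetric matrix $0\le S\le L^2I$. Hence (A3c) holds with $m=2$, and the rate is Gaussian.

\medskip

We next return to the Hamiltonians $K(p)+V(x)$ of \cite[Question 2]{KTT} and find the optimal exponent for an individual $K$. For $K\in\mathrm C^1(\R^n)$, set
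\[
h(p)=p\cdot DK(p),\qquad G=\{p\in\R^n:DK(p)\ne0\},
\]
and define $c(K)\in[0,\infty]$ by
\begin{equation}\label{cK}
c(K)=\sup\Big\{|\mu DK(p)+(1-\mu)DK(q)|\ :\ \mu h(p)+(1-\mu)h(q)=0\Big\},
\end{equation}
where $p,q\in\R^n$ and $\mu\in[0,1]$.

\begin{thm}\label{thm:K}
Let $H(x,p)=K(p)+V(x)$, where $K\in\mathrm C^1(\R^n)$ is coercive.
\begin{itemize}
\item[(i)] For every $c>c(K)$ and $V\in\BUC(\R^n)$, there is $C>0$ such that
\[
0\le u_k(x)-u(x)\le Ce^{-\frac{k-|x|}{c}}\qquad\text{for }k\in\N,\ x\in\ol B_k.
\]
\item[(ii)] Assume that $n\ge2$, $K\in\mathrm C^2(\R^n)$ and $G$ is connected. For every $0<c<c(K)$, there is a bounded Lipschitz $V$ such that
\[
u_k(0)-u(0)\ge e^{-\frac kc}\qquad\text{for all large }k.
\]
\end{itemize}
\end{thm}

For $n\ge2$, the set $G$ is connected whenever $K$ is convex or has countably many critical points, and in particular for every Morse function. Proposition \ref{prop:well} shows that (ii) is false without connectedness.

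\begin{cor}\label{cor:dichotomy}
Let $n$ and $K$ be as in Theorem {\rm\ref{thm:K}(ii)}. Then $u_k\to u$ locally uniformly faster than every exponential for every $V\in\BUC(\R^n)$ if and only if $p\cdot DK(p)>0$ whenever $DK(p)\ne0$.
\end{cor}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects basic facts and a doubling lemma. Theorems \ref{thm:general}, \ref{thm:super} and \ref{thm:K} are proved in Sections \ref{sec:general}, \ref{sec:super} and \ref{sec:K}, respectively. Section \ref{sec:disc} contains examples and an open question. Two geometric lemmas used in Section \ref{sec:K} are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $D^+$ and $D^-$ for super- and subdifferentials, and refer to \cite{BCD} for standard facts on viscosity solutions. The second line of \eqref{HJk} means that $u_k(x)+H(x,D\varphi(x))\ge0$ whenever $\varphi\in\mathrm C^1(\ol B_k)$ and $u_k-\varphi$ has a local minimum relative to $\ol B_k$ at $x$. We use the following known result; see \cite{Soner,CDL} and \cite[Theorems 2.1 and 2.3]{KTT}.

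\begin{thm}\label{thm:known}
Assume {\rm(A1)} and {\rm(A2)}. Then \eqref{HJk} has a unique Lipschitz solution. If $v\in\mathrm C(\ol B_k)$ is a subsolution in $B_k$ and $w$ is a Lipschitz supersolution on $\ol B_k$, then $v\le w$.
\end{thm}

The constant $a$ is a subsolution, and $a+M$ is a supersolution on $\ol B_k$. Hence $a\le u_k\le a+M$. It follows that $H(x,Du_k)\le-a$, so $u_k$ is $R_0$-Lipschitz. Comparison also gives $u_{k+1}\le u_k$ on $\ol B_k$. Therefore $u:=\lim_k u_k$ is an $R_0$-Lipschitz solution of \eqref{HJ}, and
\begin{equation}\label{apriori}
a\le u\le u_k\le a+M\qquad\text{on }\ol B_k.
\end{equation}
Under (A3a) it is the only bounded solution; see Remark \ref{rem:unique}.

Our upper bounds are local, and we prove them for the following pairs.

\begin{defn}
A pair $(u,v)$ is admissible on a ball $B=B(x_0,d)$ if $u,v:\ol B\to[a,a+M]$ are $R_0$-Lipschitz, $u$ is a supersolution of \eqref{HJ} in $B$, and $v$ is a subsolution of \eqref{HJ} in $B$.
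\end{defn}

Thus $(u,u_k)$ is admissible on $B(x_0,k-|x_0|)$ for $x_0\in B_k$. Statements about admissible pairs do not use (A1) or (A2). In them, $H$ is continuous, and $a$, $M>0$ and $R_0<R$ are arbitrary given numbers.

\begin{lem}\label{lem:doubling}
Let $(u,v)$ be admissible on $B$. Let $\varphi\in\mathrm C^1(B)$, and let $F=F(x,z)\in\mathrm C^1(\R^n\times\R)$ satisfy $F_z>0$. Suppose that $F(x,v(x))-F(x,u(x))-\varphi(x)$ has a local maximum at $\bar x\in B$. Then there are $p,q\in\ol{B(0,R_0)}$ such that
\begin{gather}
v(\bar x)+H(\bar x,p)\le0\le u(\bar x)+H(\bar x,q),\label{visc}\\
F_z(\bar x,v(\bar x))p+D_xF(\bar x,v(\bar x))=F_z(\bar x,u(\bar x))q+D_xF(\bar x,u(\bar x))+D\varphi(\bar x).\label{match}
\end{gather}
\end{lem}

\begin{proof}
Put $\tilde v=F(\cdot,v)$ and $\tilde u=F(\cdot,u)$. Suppose that $\psi\in\mathrm C^1$ touches $\tilde v$ from above at $x$. By the implicit function theorem, $\psi=F(\cdot,\chi)$ near $x$, where $\chi\in\mathrm C^1$ touches $v$ from above at $x$. Hence each element of $D^+\tilde v(x)$ has the form $F_z(x,v(x))p+D_xF(x,v(x))$ with $p\in D^+v(x)$. The analogous statement holds for $D^-\tilde u$.

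Let $(x_\eps,y_\eps)$ maximize
\[
\tilde v(x)-\tilde u(y)-\varphi(x)-|x-\bar x|^2-\frac{|x-y|^2}{2\eps}
\]
over a small compact neighborhood of $(\bar x,\bar x)$. Then $x_\eps,y_\eps\to\bar x$ as $\eps\to0$. For small $\eps$, the vector $\xi_\eps=(x_\eps-y_\eps)/\eps$ satisfies
\[
\xi_\eps+D\varphi(x_\eps)+2(x_\eps-\bar x)\in D^+\tilde v(x_\eps),\qquad \xi_\eps\in D^-\tilde u(y_\eps).
\]
Let $p_\eps\in D^+v(x_\eps)$ and $q_\eps\in D^-u(y_\eps)$ be the corresponding vectors. They have norm at most $R_0$, and any limit point $(p,q)$ satisfies \eqref{visc} and \eqref{match}.
\end{proof}

\section{The optimal rate for general Hamiltonians}\label{sec:general}

In this section we assume (A1), (A2) and (A3a). The example in the proof of part (ii) extends those of \cite[Propositions 4.1 and 4.2]{KTT}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Let $(u,v)$ be admissible on $B=B(x_0,d)$. For $\eps>0$, define
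\[
\varphi(x)=\Phi\Big(\sqrt{d^2+\eps^2}-\sqrt{|x-x_0|^2+\eps^2}\Big).
\]
Then $\varphi=M\ge v-u$ on $\partial B$, and $\omega(|D\varphi|)\le\varphi$ by \eqref{Phi}. Suppose that $v-u-\varphi$ has a positive maximum, necessarily at some $\bar x\in B$. Lemma \ref{lem:doubling} with $F(x,z)=z$ gives
\[
v(\bar x)-u(\bar x)\le H(\bar x,q)-H(\bar x,p)\le\omega(|D\varphi(\bar x)|)\le\varphi(\bar x),
\]
a contradiction. Hence $v-u\le\varphi$, and letting $\eps\to0$ yields
\begin{equation}\label{local1}
v(x_0)-u(x_0)\le\Phi(d).
\end{equation}
We take $v=u_k$ and $d=k-|x_0|$. The lower bound and the case $|x_0|=k$ follow from \eqref{apriori}. If $\omega(r)=Lr$, then $\Phi(d)=Me^{-d/L}$.

\medskip

(ii) Let
\[
H(p)=\big|\omega(|p|)-M\big|-M.
\]
Then $H$ is coercive, $H(0)=0$ and $\min H=-M$. Since a concave modulus is subadditive, (A3a) holds with the given $\omega$. Moreover, $H(p)=-\omega(|p|)$ when $\omega(|p|)\le M$.

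By \eqref{Phi}, the function $w(x)=\Phi(k-|x|)$ is a classical solution in $B_k\setminus\{0\}$. At the origin, $D^-w(0)=\{p:\omega(|p|)\le w(0)\}$, and $w(0)+H\ge0$ on this set. The set $D^+w(0)$ is empty if $w(0)>0$ and equals $\{0\}$ if $w(0)=0$, so the subsolution test holds as well. On $\partial B_k$ we have $w=M=-\min H$, so the supersolution test is automatic. Thus $u_k=w$, and $u=\lim_k u_k\equiv0$.
\end{proof}

\begin{rem}\label{rem:unique}
Let $\tilde u$ be any bounded continuous solution of \eqref{HJ}. Testing at a minimum of $\tilde u+\eps\sqrt{1+|x|^2}$, using (A3a) and letting $\eps\to0$, we find $\tilde u\ge a$. Hence $\tilde u$ is $R_0$-Lipschitz. Also $\tilde u\le u_k$ by comparison. Applying \eqref{local1} to $(\tilde u,u_k)$ gives $\tilde u=u$.
\end{rem}

\section{A superexponential rate for a class of Hamiltonians}\label{sec:super}

The following weighted maximum principle gives the upper bounds in both Theorem \ref{thm:super} and Theorem \ref{thm:K}. Nonlinear changes of the unknown are classical in comparison arguments; see \cite{AC} for their use in a localization problem. Here the change of unknown produces a path joining the two gradients in Lemma \ref{lem:doubling}, and we only have to control $H$ along this path.

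\begin{prop}\label{prop:weight}
Let $(u,v)$ be admissible on $B$, and let $H(x,\cdot)$ be Lipschitz on $B(0,R)$ for each $x\in B$. Let $\tau\in\mathrm C^1(\R^n\times\R)$ and $\theta<1$ be such that, for every $(x,z)\in B\times\R$,
\begin{equation}\label{tau}
D_pH(x,p)\cdot\big(D_x\tau(x,z)+\tau_z(x,z)p\big)\le\theta\qquad\text{for a.e. }p\in B(0,R).
\end{equation}
Assume that either
\begin{itemize}
\item[(a)] $\tau_z$ is constant, or
\item[(b)] $|D\tau|\le A$ for some $A>0$, and $(1+R_0)e^{A(v-u)}<1+R$ in $B$.
\end{itemize}
Then
\[
W(x)=\int_{u(x)}^{v(x)}e^{\tau(x,z)}\,dz
\]
has no positive local maximum in $B$.
\end{prop}

\begin{proof}
Suppose that $\bar x$ is such a point, so that $z_0:=u(\bar x)<z_1:=v(\bar x)$. We apply Lemma \ref{lem:doubling} with $\varphi=0$ and $F(x,z)=\int_0^ze^{\tau(x,s)}ds$. Let $\xi$ be the common value of the two sides of \eqref{match}, and define
\[
P(z)=e^{-\tau(\bar x,z)}\big(\xi-D_xF(\bar x,z)\big),\qquad z\in[z_0,z_1].
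\]
Then $P(z_0)=q$, $P(z_1)=p$ and
\[
P'(z)=-D_x\tau(\bar x,z)-\tau_z(\bar x,z)P(z).
\]
In case (a), $D_x\tau$ does not depend on $z$, and $P'(z)=e^{-\tau_z(z-z_0)}P'(z_0)$. So $P$ traces the segment from $q$ to $p$. In case (b), Gronwall's inequality gives $1+|P(z)|\le(1+R_0)e^{A(z_1-z_0)}<1+R$. In both cases $P([z_0,z_1])$ is a compact subset of $B(0,R)$.

Let $f_\eps$ be the mollification of $H(\bar x,\cdot)$ at scale $\eps$. Averaging \eqref{tau} over $p\in B(P(z),\eps)$ against the mollifier gives
\[
-\frac d{dz}f_\eps(P(z))=Df_\eps(P(z))\cdot\big(D_x\tau(\bar x,z)+\tau_z(\bar x,z)P(z)\big)\le\theta+C\eps.
\]
We integrate over $[z_0,z_1]$ and let $\eps\to0$. Together with \eqref{visc}, this yields
\[
z_1-z_0\le H(\bar x,q)-H(\bar x,p)\le\theta(z_1-z_0),
\]
which is impossible.
\end{proof}

\begin{cor}\label{cor:local}
Let $(u,v)$ be admissible on $B=B(x_0,d)$, and let $H(x,\cdot)$ be Lipschitz on $B(0,R)$ for each $x\in B$. The hypotheses below are understood for all $x\in B$ and a.e.\ $p\in B(0,R)$.
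\begin{itemize}
\item[(i)] If $|D_pH|-\lambda\,p\cdot D_pH\le c$ for some $\lambda\in\R$ and $c>0$, then
\[
v(x_0)-u(x_0)\le M\exp\Big(-\frac{d-|\lambda|M}{c}\Big).
\]
\item[(ii)] If $(|D_pH|/L)^{\frac m{m-1}}\le\sigma\,p\cdot D_pH$ for some $m>1$, $L>0$ and $\sigma\in\{-1,1\}$, then
\[
v(x_0)-u(x_0)\le M\exp\Big(-\frac{d^m}{L^mM^{m-1}}\Big).
\]
\end{itemize}
\end{cor}

\begin{proof}
(i) We may suppose that $v(x_0)>u(x_0)$. For $0<\theta<1$ and $\eps>0$, the function
\[
\tau(x,z)=-\frac\theta c\Big(\sqrt{|x-x_0|^2+\eps^2}+\lambda z\Big)
\]
satisfies \eqref{tau} and (a). Hence $W(x_0)\le\max_{\partial B}W$. With $I=[a,a+M]$, this gives
\[
v(x_0)-u(x_0)\le M\exp\Big(\max_{\partial B\times I}\tau-\min_{I}\tau(x_0,\cdot)\Big)\le M\exp\Big(-\frac\theta c\big(d-\eps-|\lambda|M\big)\Big).
\]
Let $\eps\to0$ and $\theta\to1$.

(ii) Define $t\ge0$ by $|D_pH|=Lt^{m-1}$, so that $t^m\le\sigma\,p\cdot D_pH$. Put $s=LM/d$. By Young's inequality,
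\[
Lt^{m-1}\le\frac{Ls^{m-1}}m+\frac{(m-1)L}{ms}\,t^m.
\]
Thus (i) applies with $c=Ls^{m-1}/m$ and $\lambda=\sigma\frac{(m-1)d}{mM}$. For these values, $d-|\lambda|M=d/m$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Estimate \eqref{super} is Corollary \ref{cor:local}(ii) for the pair $(u,u_k)$.

Let $K=N^m/m$. Almost everywhere, $|DK|\le LN^{m-1}$ and $p\cdot DK=N^m$, so (A3c) holds. For $H=K+V$ we have $\sup H(\cdot,0)-\inf H=\osc V$. Since the right-hand side of \eqref{super} increases with $M$, the upper bound in \eqref{super-sharp} follows.

For the lower bound, we use the variable $y=x/k$ and put $\Lambda=k^m$. The domain becomes $B_1$, and the equation becomes
\begin{equation}\label{scaled}
U+\Lambda^{-1}K(DU)+V=0.
\end{equation}
Fix $M'\in(0,M)$ and a point $p\ne0$ at which $N$ is differentiable. Write $DN(p)=-\ell e$ with $|e|=1$ and $\ell>0$. We can choose $p$ so that $\ell$ is as close to $L$ as we wish. By homogeneity, we may also arrange that $N(p)=\ell M'$. Then, using Euler's identity,
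\[
p\cdot e=-M',\qquad DK(p)=-\beta e,\qquad\text{where }\beta=\ell^m(M')^{m-1}.
\]
Choose a smooth $g:\R\to\R$ with $\osc g<M$, such that $g'$ has compact support and $g(s)=s$ near $[-M',0]$. Set
\[
U(y)=g(p\cdot y),\qquad V=-U-\Lambda^{-1}K(DU).
\]
Then $V$ is bounded and Lipschitz, $U$ is the bounded solution of \eqref{scaled} in $\R^n$, and $\osc V\le M$ for large $k$. Moreover, $DU=p$ on an open neighborhood $O$ of the segment $[0,e]$.

Let $\psi(y)=e\cdot y-A|y-(e\cdot y)e|^2$, where $A$ is so large that the compact set $S=\{y\in\ol B_1:\psi(y)\ge-1/A\}$ lies in $O$. Fix $\kappa>1/\beta$. For $\eta>0$, define
\[
w(y)=\frac\eta\Lambda\,e^{-\kappa\Lambda}\Big(e^{\kappa\Lambda\psi(y)}-e^{-\kappa\Lambda/A}\Big),\qquad t(y)=\eta\,e^{\kappa\Lambda(\psi(y)-1)}.
\]
On $\ol B_1$ we have $0<t\le\eta$, $\Lambda w\le t$ and $Dw=\kappa tD\psi$. Since $e\cdot D\psi=1$ and $K$ is differentiable at $p$,
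\[
\Lambda w+K(p+Dw)-K(p)\le t-\kappa\beta t+o(t)\le0\qquad\text{on }\ol B_1,
\]
provided that $\eta$ is small, independently of $k$. So $U+w$ is a subsolution of \eqref{scaled} in $O\cap B_1$. As $w<0$ in $B_1\setminus S$, the function $\max\{U,U+w\}$ is a subsolution in all of $B_1$. By comparison,
\[
u_k(0)-u(0)\ge w(0)=\frac\eta\Lambda\,e^{-\kappa\Lambda}\big(1-e^{-\kappa\Lambda/A}\big).
\]
The lower limit in \eqref{super-sharp} is therefore at least $-\kappa$. We conclude by letting $\kappa\to1/\beta$, $\ell\to L$ and $M'\to M$.
\end{proof}

\section{The optimal exponent for separable Hamiltonians}\label{sec:K}

Throughout this section, $H(x,p)=K(p)+V(x)$, with $K\in\mathrm C^1(\R^n)$ coercive and $V\in\BUC(\R^n)$. In particular, (A1), (A2) and (A3b) hold.

\subsection{The upper bound}
We construct one affine weight for each direction and take a smoothed minimum.

\begin{proof}[Proof of Theorem \ref{thm:K}(i)]
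Fix $c(K)<c_1<c_2<c$. For a unit vector $e$, let $\mathcal C_e$ be the convex hull of the compact set
\[
S_e=\{(e\cdot DK(p),h(p)):|p|\le R\}\subset\R^2.
\]
Since $h(0)=0$, the set $\mathcal C_e$ meets the horizontal axis. Let $(t_e,0)$ be its rightmost point on that axis. This point lies on a supporting line of $\mathcal C_e$, so it is a convex combination of two points of $S_e$. By \eqref{cK}, $t_e\le c(K)<c_1$.

We can therefore separate $(c_1,0)$ from $\mathcal C_e$: there are $\alpha,\beta\in\R$ such that $\alpha t+\beta s<\alpha c_1$ for all $(t,s)\in\mathcal C_e$. Testing with $(t_e,0)$ shows that $\alpha>0$. With $\lambda_e=\beta/\alpha$, we obtain
\begin{equation}\label{dual}
DK(p)\cdot(e+\lambda_ep)\le c_1\qquad\text{for }|p|\le R.
\end{equation}

Choose a finite set $E$ of unit vectors such that $\min_{e\in E}e\cdot y\le-\frac{c_2}c|y|$ for all $y\in\R^n$. Given $x_0\in\ol B_k$, define
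\[
\tau_e(x,z)=\frac{e\cdot(x-x_0)+\lambda_ez}{c_2},\qquad\tau=-\log\sum_{e\in E}\exp(-\tau_e).
\]
At each point, $D\tau$ is a convex combination of the vectors $D\tau_e$. Hence \eqref{dual} implies \eqref{tau} with $\theta=c_1/c_2$, and $|D\tau|\le A$ with $A$ independent of $x_0$ and $k$.

By \eqref{exp}, there is $d_0>0$, independent of $k$, such that $(1+R_0)e^{A(u_k-u)}<1+R$ for $|x|\le k-d_0$. Put $d=k-|x_0|-d_0$. If $d\le0$, the desired estimate follows from \eqref{apriori}. Otherwise Proposition \ref{prop:weight}(b) applies to $(u,u_k)$ on $B=B(x_0,d)$. For $z\in[a,a+M]$ and $x\in\partial B$,
\[
\tau(x_0,z)\ge-C,\qquad\tau(x,z)\le\min_{e\in E}\tau_e(x,z)\le C-\frac dc,
\]
with $C$ independent of $x_0$ and $k$. Therefore $u_k(x_0)-u(x_0)\le Me^{2C-d/c}$.
\end{proof}

\subsection{The lower bound}
We now assume that $n\ge2$, $K\in\mathrm C^2(\R^n)$ and $G$ is connected. Let $\mathrm C^{1,1}_b(\R^n)$ be the space of bounded $\mathrm C^1$ functions whose gradient is bounded and Lipschitz. We first show that one fast characteristic is enough.

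\begin{lem}\label{lem:orbit}
Let $U\in\mathrm C_b^{1,1}(\R^n)$, and let $\dot\gamma=-DK(DU(\gamma))$ with $\gamma(0)=0$. If $\liminf_{t\to\infty}|\gamma(t)|/t>c>0$, then there is a bounded Lipschitz $V$ for which $u_k(0)-u(0)\ge e^{-k/c}$ for all large $k$.
\end{lem}

\begin{proof}
The hypotheses are preserved when $U$ and $\gamma$ are replaced by $U(\eps x)/\eps$ and $\gamma(\eps t)/\eps$. We may thus suppose that $b=-DK(DU)$ is $\frac14$-Lipschitz. Let $V=-U-K(DU)$, so that $u=U$. Choose $A>\|b\|_\infty$ such that
\begin{equation}\label{taylor}
K(DU(x)+\xi)\le K(DU(x))-b(x)\cdot\xi+A|\xi|^2\qquad\text{for }x\in\R^n,\ |\xi|\le1.
\end{equation}
Let $w$ be the state-constraint solution of $w-b\cdot Dw+A|Dw|^2=0$ in $B_k$. By the estimates in Section \ref{sec:prelim}, $w\ge0$ and $w$ is Lipschitz with constant at most $\|b\|_\infty/A<1$. So \eqref{taylor} shows that $U+w$ is a subsolution of \eqref{HJ} in $B_k$, and $u_k-u\ge w$.

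The Hamiltonian of $w$ is convex and superlinear. The optimal control formula (see \cite{Soner} and \cite[Section 5]{KTT}) reads
\[
w(0)=\frac1{4A}\inf_\eta\int_0^\infty e^{-t}|\dot\eta-b(\eta)|^2\,dt,
\]
where $\eta:[0,\infty)\to\ol B_k$ is locally absolutely continuous and $\eta(0)=0$. Fix $c'$ with $c<c'<\liminf|\gamma(t)|/t$, and let $T=k/c'$. For large $k$ we have $|\gamma(T)|\ge k+1$. By the Gronwall and Cauchy--Schwarz inequalities, every such $\eta$ satisfies
\[
1\le|\eta(T)-\gamma(T)|\le\int_0^Te^{\frac{T-t}4}|\dot\eta-b(\eta)|\,dt\le\left(2e^T\int_0^Te^{-t}|\dot\eta-b(\eta)|^2\,dt\right)^{1/2}.
\]
Hence $w(0)\ge e^{-k/c'}/(8A)\ge e^{-k/c}$ for large $k$.
\end{proof}

To construct $U$, we prescribe its gradient $P(t)$ along the characteristic. This determines the characteristic, and the main difficulty is to keep it from crossing itself.

\begin{defn}
A bounded measurable $P:\R\to\R^n$ is simple if, for some $\kappa>0$,
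\begin{equation}\label{simple}
\left|\int_s^tDK(P(r))\,dr\right|\ge\kappa(t-s)\qquad\text{for all }s<t.
\end{equation}
For $p,q\in G$, a connector from $p$ to $q$ is a simple Lipschitz function that equals $p$ on $(-\infty,0]$ and $q$ on $[1,\infty)$. We write $p\to q$ if there is one.
\end{defn}

Inequality \eqref{simple} is preserved, with the same $\kappa$, under translations and dilations of time. For $p\in G$, let $\nu(p)=DK(p)/|DK(p)|$. The next two lemmas are proved in the Appendix.

\begin{lem}\label{lem:smooth}
Let $Q:\R\to G$ be a simple step function that either has finitely many jumps, or is periodic with finitely many jumps per period. At each jump time $t_i$, let $P_i$ be a connector from $Q(t_i^-)$ to $Q(t_i^+)$, taken from a finite list. Fix $C_0>0$. Given $\eps>0$ and times $s_i$ with $|s_i-t_i|\le C_0\eps$, let $P$ be the Lipschitz function that equals $P_i((t-s_i)/\eps)$ on each window $[s_i,s_i+\eps]$ and is locally constant elsewhere. If $\eps$ is small enough, then $P$ is simple.
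\end{lem}

\begin{lem}\label{lem:connect}
The map $\nu:G\to\mathbb S^{n-1}$ is onto. If $p,q\in G$ and $\nu(p)\ne-\nu(q)$, then $p\to q$.
\end{lem}

\begin{prop}\label{prop:path}
For every $0<c<c(K)$, there is a simple, Lipschitz, $1$-periodic $P:\R\to\R^n$ such that
\begin{equation}\label{means}
\int_0^1h(P(t))\,dt=0,\qquad\left|\int_0^1DK(P(t))\,dt\right|>c.
\end{equation}
\end{prop}

\begin{proof}
Choose $p,q,\mu$ as in \eqref{cK} with $|\mu DK(p)+(1-\mu)DK(q)|>c$. If $\mu h(p)=0$, then $h$ vanishes at each of the two points that has positive weight. One such point has $|DK|>c$, and a constant $P$ works. So we may suppose that $0<\mu<1$ and $h(p)h(q)<0$. In particular, $p,q\in G$.

We first find a simple $1$-periodic step function $Q$ satisfying \eqref{means}. If $\nu(p)\ne-\nu(q)$, let $Q$ take the values $p$ and $q$ for times $\mu$ and $1-\mu$. It is simple because $DK(p)$ and $DK(q)$ both have positive scalar product with $\nu(p)+\nu(q)$.

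If $\nu(p)=-\nu(q)$, use Lemma \ref{lem:connect} to choose $r\in G$ with $\nu(r)\perp\nu(p)$. Let $Q$ take the values $p,r,q,r$, in this order, for times $\mu_1,\delta,\mu_2,\delta$, where
\[
\mu_1+\mu_2=1-2\delta,\qquad\mu_1h(p)+\mu_2h(q)=-2\delta h(r).
\]
As $\delta\to0$, we have $(\mu_1,\mu_2)\to(\mu,1-\mu)$. So \eqref{means} holds for a small fixed $\delta>0$. The polygonal curve $t\mapsto\int_0^tDK(Q)$ is injective, because its component along $\nu(r)$ increases strictly on every second edge and is constant on the others. It has right angles and is periodic up to a nonzero translation. It is therefore bi-Lipschitz, that is, $Q$ is simple.

In both cases, Lemma \ref{lem:connect} provides a connector for each jump of $Q$. We insert these periodically as in Lemma \ref{lem:smooth}, at first with $s_i=t_i$. This changes both integrals in \eqref{means} by $\mathcal O(\eps)$. Since $h(Q)$ is not constant, there is a jump with $h(Q(t_i^-))\ne h(Q(t_i^+))$. Moving its window by $s$ in every period changes the first integral by exactly $s\,[h(Q(t_i^-))-h(Q(t_i^+))]$. A shift $s=\mathcal O(\eps)$ thus makes the first integral vanish again. For small $\eps$, the resulting $P$ satisfies \eqref{means} and is simple by Lemma \ref{lem:smooth}.
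\end{proof}

We use the following form of Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein}. Let $\Gamma\subset\R^n$ be closed, and let $f:\Gamma\to\R$ and $g:\Gamma\to\R^n$ be bounded, with
\begin{equation}\label{whitney}
|g(x)-g(y)|\le C|x-y|,\qquad|f(x)-f(y)-g(y)\cdot(x-y)|\le C|x-y|^2
\end{equation}
for $x,y\in\Gamma$. Then some $U\in\mathrm C^{1,1}_b(\R^n)$ satisfies $U=f$ and $DU=g$ on $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:K}(ii)]
Take $P$ from Proposition \ref{prop:path}, and set
\[
\gamma(t)=-\int_0^tDK(P(r))\,dr,\qquad z(t)=-\int_0^th(P(r))\,dr.
\]
By \eqref{means}, $z$ is bounded and $\lim_{t\to\infty}|\gamma(t)|/t>c$. By \eqref{simple}, $|\gamma(t)-\gamma(s)|\ge\kappa|t-s|$, so $\gamma$ is injective and $\Gamma=\gamma(\R)$ is closed. Since $\dot z=P\cdot\dot\gamma$ and $P$ is Lipschitz,
\[
\big|z(t)-z(s)-P(s)\cdot(\gamma(t)-\gamma(s))\big|=\left|\int_s^t(P(r)-P(s))\cdot\dot\gamma(r)\,dr\right|\le C|t-s|^2.
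\]
Hence $f(\gamma(t))=z(t)$ and $g(\gamma(t))=P(t)$ satisfy \eqref{whitney}. We obtain $U\in\mathrm C_b^{1,1}(\R^n)$ with $DU(\gamma)=P$. Then $\dot\gamma=-DK(DU(\gamma))$, and Lemma \ref{lem:orbit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
By Theorem \ref{thm:K}, it suffices to show that $c(K)=0$ if and only if $h>0$ on $G$. If $h>0$ on $G$, then only critical points can have positive weight in \eqref{cK}, so $c(K)=0$. Suppose instead that $h\le0$ somewhere in $G$. By coercivity, $h>0$ somewhere in $G$. Since $G$ is connected, $h(p)=0$ for some $p\in G$, and $c(K)\ge|DK(p)|>0$.
\end{proof}

\section{Discussions}\label{sec:disc}

We begin with a case in which $c(K)$ is explicit.

\begin{ex}
Let $n\ge2$ and $K(p)=\frac12|p-p_0|^2$. Then $h=|DK|^2+p_0\cdot DK$. By Jensen's inequality, every vector $\xi=\mu DK(p)+(1-\mu)DK(q)$ allowed in \eqref{cK} satisfies $|\xi|^2\le-p_0\cdot\xi$. Hence $c(K)\le|p_0|$, and $p=q=0$ gives equality. For $p_0\ne0$, the optimal exponent over all potentials is thus $1/|p_0|$. For $p_0=0$, Theorem \ref{thm:super} gives the bound $Me^{-(k-|x|)^2/M}$ with $M=\osc V$.
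\end{ex}

In \eqref{super-sharp} the potential may depend on $k$. The power $m$ cannot be raised for fixed potentials either.

\begin{ex}
Let $K(p)=|p|^m/m$, $\alpha>1$ and $g(s)=(1+s^2)^{-\alpha/2}$. Put $u(x)=-\int_0^{x_1}g$ and $V=-u-K(Du)$, which is bounded and Lipschitz. On $[-k,k]$, the function
\[
w(s)=\Big(\frac{g(k)}2\Big)^m\exp\left(-\int_s^k\Big(\frac2{g(r)}\Big)^{m-1}dr\right)
\]
satisfies $w=(g/2)^{m-1}w'$ and $0\le w'\le g/2$. Hence $w+\frac1m(g-w')^m\le\frac1mg^m$, which means that $u(x)+w(x_1)$ is a subsolution in $B_k$. Consequently,
\[
u_k(0)-u(0)\ge w(0)\ge\exp\big(-Ck^{1+\alpha(m-1)}\big),
\]
and the power $1+\alpha(m-1)$ tends to $m$ as $\alpha\to1$.
\end{ex}

Next, we show that connectedness is needed in Theorem \ref{thm:K}(ii) and Corollary \ref{cor:dichotomy}. For $n\ge2$, the double well $K(p)=(|p|^2-1)^2$ has $c(K)>0$, as one sees by taking $p\perp q$ with $0<|q|<1<|p|$ in \eqref{cK}. Nevertheless, the rate is always Gaussian. The idea of splitting $K$ along its set of minima comes from nonconvex homogenization \cite{ATY,QTY}.

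\begin{prop}\label{prop:well}
Let $H(x,p)=(|p|^2-1)^2+V(x)$ with $V\in\BUC(\R^n)$, so that $M=1+\osc V$. Then
\[
0\le u_k(x)-u(x)\le M\exp\left(-\frac{(k-|x|-M)^2}{4M}\right)\qquad\text{for }|x|<k-M.
\]
\end{prop}

\begin{proof}
Write $K=\max\{K_1,K_2\}$, where $K_1=K\mathbf 1_{\{|p|\ge1\}}$ and $K_2=K\mathbf 1_{\{|p|\le1\}}$. The function $K_1$ is convex and coercive. Let $\psi$ be the bounded solution of $\psi+K_1(D\psi)+V=0$ in $\R^n$. By Section \ref{sec:prelim} and the inequality $K\le K_1+1$, it is $R_0$-Lipschitz with values in $[a,a+M]$. Also $\psi\le-V$, because $K_1\ge0$. Define
\[
\tilde H(x,p)=\max\{K_2(p)+V(x),\,-\psi(x)\}.
\]
As $\tilde H\in\BUC(\R^n\times\R^n)$, comparison and Perron's method \cite{CL83,Ishii} give a bounded continuous solution $\tilde u$ of $\tilde u+\tilde H(x,D\tilde u)=0$ in $\R^n$. It satisfies $\tilde u\le\psi$ and is a subsolution for $K_2+V$. We claim that $\tilde u=u$.

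Let $O=\{\tilde u<\psi\}$. If $x\in O$ and $q\in D^-\tilde u(x)$, then
\begin{equation}\label{inner}
K_2(q)\ge-\tilde u(x)-V(x)>0,
\end{equation}
so $|q|<1$. Thus $\tilde u$ is locally $1$-Lipschitz in $O$. Since $\tilde u=\psi$ outside $O$, it is Lipschitz in $\R^n$. We have $K_1(D\tilde u)=0$ a.e.\ in $O$, and $D\tilde u=D\psi$ a.e.\ outside $O$. Therefore $\tilde u+K_1(D\tilde u)+V\le0$ a.e., and also in the viscosity sense because $K_1$ is convex. So $\tilde u$ is a subsolution of \eqref{HJ}. It is a supersolution in $O$ by \eqref{inner}. At points $x\notin O$, the supersolution test holds because $D^-\tilde u(x)\subset D^-\psi(x)$ and $K\ge K_1$. The claim follows from Remark \ref{rem:unique}.

Now $|DK_1|\le p\cdot DK_1$. We apply Corollary \ref{cor:local}(i) to the Hamiltonian $K_1+V$ and the pair $(\psi,u_k)$, with $\lambda=1$, and let $c\to0$. This gives $u_k\le\psi$ in $B(0,k-M)$. Hence $u_k$ is a subsolution for $\tilde H$ in that ball, while $u=\tilde u$ is a supersolution. For each $x$ and a.e.\ $p$, the vector $D_p\tilde H(x,p)$ is either $0$ or $DK_2(p)$, and $|DK_2|^2\le-4p\cdot DK_2$. Corollary \ref{cor:local}(ii) for $\tilde H$, with $m=L=2$ and $\sigma=-1$, gives the result.
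\end{proof}

\begin{rem}
The proofs of the upper bounds use only balls contained in the domain. They therefore apply to arbitrary open sets $\Omega_k$ and any subsolutions $u_k:\Omega_k\to[a,a+M]$, with $k-|x|$ replaced by $\operatorname{dist}(x,\partial\Omega_k)$.
\end{rem}

The following refinement is not settled by our results.

\begin{quest}
What is the optimal exponent for an individual $K$ when $n=1$, when $G$ is disconnected, or when $K$ is less regular than $\mathrm C^2$?
\end{quest}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Fix $\sigma>0$ such that distinct jump times are at least $3\sigma$ apart. For small $\eps$, an interval $[s,t]$ with $t-s\le\sigma$ meets at most one window. On such an interval, $P$ is either one of the finitely many values of $Q$ or a rescaled connector from the finite list. So \eqref{simple} holds there with a fixed constant.

If $t-s>\sigma$, then $\{P\ne Q\}\cap[s,t]$ has measure at most $C\eps(t-s)$, with $C$ independent of $\eps$, $s$ and $t$. If $\kappa$ is the constant of $Q$ in \eqref{simple}, it follows that
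\[
\left|\int_s^tDK(P(r))\,dr\right|\ge(\kappa-C'\eps)(t-s)\ge\frac\kappa2(t-s)
\]
for small $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:connect}]
By coercivity, $K>K(0)$ on some sphere $\partial B(0,\rho)$. For a unit vector $e$ and small $\eps>0$, the function $K(p)-\eps e\cdot p$ attains its minimum over $\ol{B(0,\rho)}$ at an interior point, where $DK=\eps e$. So $\nu$ is onto.

We record two rules. All half-spaces below have the origin on their boundary.
\begin{itemize}
\item[(R1)] Call an open ball \emph{small} if $e\cdot DK\ge\kappa$ on it for some unit vector $e$ and some $\kappa>0$. Small balls cover $G$. If $p_1,p_2$ lie in one small ball, then $\nu(p_1)\ne-\nu(p_2)$, and linear interpolation gives $p_1\to p_2$.
\item[(R2)] If $p_1\to p_2\to p_3$ and $\nu(p_1),\nu(p_2),\nu(p_3)$ lie in an open half-space, then $p_1\to p_3$. Indeed, a step function with successive values $p_1,p_2,p_3$ is then simple. Lemma \ref{lem:smooth} and a rescaling of time turn it into a connector.
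\end{itemize}
Now let $p,q\in G$ with $\nu(p)\ne-\nu(q)$.

\medskip

\noindent\emph{Case $n\ge3$.} Let $D$ be a countable dense subset of $G$ containing $p$ and $q$. Countably many planes through the origin cannot cover $\mathbb S^{n-1}$. Since $\nu$ is onto, there is $r\in G$ such that
\[
\nu(r)\notin\operatorname{span}\{\nu(d),\nu(d')\}\qquad\text{for all }d,d'\in D.
\]
If $d,d'\in D$ and $\nu(d)\ne-\nu(d')$, then $0$ is not in the convex hull of $\nu(r),\nu(d),\nu(d')$. These three vectors therefore lie in an open half-space.

As $G$ is connected, there is a chain $p=p_0,p_1,\dots,p_j=r$ such that $p_i\in D$ for $i<j$ and consecutive points lie in a common small ball. By (R1), $p_{j-1}\to r$. Applying (R2) to $p_i\to p_{i+1}\to r$ for $i=j-2,\dots,0$ gives $p\to r$. In the same way, $r\to q$. One more application of (R2) gives $p\to q$.

\medskip

\noindent\emph{Case $n=2$.} By Sard's theorem, $K\in\mathrm C^2(\R^2)$ has a regular value greater than $\min K$. Any component of the corresponding level set is a simple closed curve in $G$, with unit normal $\nu$. By the theorem of turning tangents, $\nu$ has winding number $\pm1$ along this curve.

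Since $G$ is path connected, we can join $p$ to $q$ by a path in $G$ that runs around this curve any number of times in either direction. As $\nu(p)\ne-\nu(q)$, we can thus choose the path so that a continuous argument $\vartheta$ of $\nu$ along it has total increment in $(-\pi,\pi)$. Subdividing the path and using (R1), we obtain a chain $p=p_0\to p_1\to\dots\to p_j=q$ and arguments $\vartheta_i$ of $\nu(p_i)$ such that
\begin{equation}\label{angles}
|\vartheta_j-\vartheta_0|<\pi,\qquad|\vartheta_{i+1}-\vartheta_i|<\pi\quad\text{for }0\le i<j.
\end{equation}
If $j\ge2$, there is $0<i<j$ for which $\vartheta_{i-1},\vartheta_i,\vartheta_{i+1}$ lie in an interval of length less than $\pi$. Indeed, any $i$ works if the sequence is strictly monotone. Otherwise we take $i$ with $(\vartheta_i-\vartheta_{i-1})(\vartheta_{i+1}-\vartheta_i)\le0$. By (R2), $p_{i-1}\to p_{i+1}$, so we may delete $p_i$, and \eqref{angles} still holds for the shorter chain. Repeating this step gives $p\to q$.
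\end{proof}

\end{document}
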